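\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Sp}{Sp(d,\R)}
\newcommand{\SL}{SL(2,\R)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\av}{av}
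\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{abstract}
Schr\"odinger propagators of smooth subquadratic Hamiltonians are Fourier
integral operators. We prove that the converse fails, even if sums, products
and norm limits are allowed. There are unitary Fourier integral operators of
type I, with phases arbitrarily close to $x\eta$, at distance one from the
$C^*$-algebra generated by the propagators and the pseudodifferential
operators. The obstruction is present for a generic tame phase. Its origin is
geometric: $C^1$-small Hamiltonian diffeomorphisms cannot be generated by
Hamiltonians with uniformly bounded second derivatives.
\end{abstract}

\title[Fourier integral operators and propagators]{Most Fourier Integral
Operators Are Not Generated by Schr\"odinger Propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

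\maketitle

\section{Introduction}

A canonical transformation close to the identity can be described by a
generating function or by a Hamiltonian flow, and the Hamilton--Jacobi equation
leads from one description to the other. Their quantum counterparts are Fourier
integral operators (FIOs) and Schr\"odinger propagators. In this paper we
compare the two in the global calculus on $\rd$, and we show that they are not
equivalent.

A FIO of type I has the form
\begin{equation}\label{typeI}
T_{I,\Phi,\sigma}f(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)
\hat f(\eta)\,d\eta ,
\end{equation}
and its adjoint is a FIO of type II. The real phase $\Phi$ is \emph{tame}: its
derivatives of order at least two are bounded and $\partial^2_{x,\eta}\Phi$ is
uniformly invertible. It generates a canonical transformation $\chi_\Phi$, see
Section 2.

Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR} placed these operators in a
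larger class. Let $\pi(x,\eta)g(t)=e^{2\pi it\eta}g(t-x)$, and fix a lattice
$\Lambda\subset\rdd$ and $g\in\mathcal S(\rd)$ such that
$\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame. For a bi-Lipschitz
homeomorphism $\chi$ of $\rdd$, the class $FIO(\chi,s)$ consists of the
operators $T$ with
\begin{equation}\label{decay}
|\la T\pi(\lambda)g,\pi(\mu)g\ra|\le C\la\mu-\chi(\lambda)\ra^{-s},
\qquad\lambda,\mu\in\Lambda .
\end{equation}
We put $FIO(\chi,\infty)=\bigcap_sFIO(\chi,s)$ and
$S^s_w=M^{\infty,\infty}_{1\otimes v_s}(\rdd)$, so that
$\bigcap_sS^s_w=S^0_{0,0}$.

\begin{theorem}[\cite{CGNR}]\label{known1}
Let $s>2d$.

{\rm (i)} The operators in $FIO(\chi,s)$ are bounded on $L^2(\rd)$. Their
adjoints, and their inverses when they exist, belong to $FIO(\chi^{-1},s)$.
Moreover $FIO(\chi_1,s)\,FIO(\chi_2,s)\subset FIO(\chi_1\circ\chi_2,s)$.

{\rm (ii)} If $\Phi$ is tame, then $FIO(\chi_\Phi,s)$ consists of the operators
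\eqref{typeI} with $\sigma\in S^s_w$, and $FIO(\chi_\Phi,\infty)$ of those with
$\sigma\in S^0_{0,0}$.
\end{theorem}

Part (i) is stated in \cite{CGNR} for smooth canonical transformations, but its
proof uses only the bi-Lipschitz property. The examples that motivate the
theory come from evolution equations.

\begin{theorem}[\cite{Ta}, see also \cite{Bo,CNR}]\label{known2}
Let $H(t,z)$ be real and continuous in $t$, with $\partial_z^\alpha H$ bounded
for $|\alpha|\ge2$, and let $\psi_t$ be its Hamiltonian flow. The propagator of
$i\partial_tu=2\pi H^w(t,x,D)u$ belongs to $FIO(\psi_t,\infty)$.
\end{theorem}

It is natural to ask for a converse. Is every FIO a propagator, up to a
pseudodifferential factor? Do the propagators at least generate all FIOs? For
phases close to $x\eta$ one expects a positive answer, since $\chi_\Phi$ is
joined to the identity by interpolating the phases linearly.

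We state the problem in a weak form. Let $\cH$ be the group of time-one maps of
the flows $\dot z=J\nabla H_t(z)$, where $J(x,\eta)=(\eta,-x)$, the Hamiltonian
is measurable in $t$, each $\nabla H_t$ is Lipschitz, and
\[
\int_0^1\big(|\nabla H_t(0)|+\|\nabla^2H_t\|_\infty\big)\,dt<\infty .
\]
No further smoothness is required. The \emph{length} of $\psi\in\cH$ is
\[
\ell(\psi)=\inf\int_0^1\|\nabla^2H_t\|_\infty\,dt ,
\]
the infimum being taken over all such Hamiltonians with time-one map $\psi$.
Let $\cA$ be the closed linear span in $\mathcal L(L^2(\rd))$ of all the classes
$FIO(\psi,s)$ with $\psi\in\cH$ and $s>2d$. By Theorem \ref{known1}, $\cA$ is a
$C^*$-algebra. It contains the pseudodifferential operators with symbols in
$S^s_w$, $s>2d$, the metaplectic operators, and all the propagators of Theorem
\ref{known2}. Our main result holds in every dimension $d\ge1$.

\begin{theorem}\label{main}
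Let $\eps>0$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and
unbounded. There are a tame phase $\Phi(x,\eta)=x\eta+S(x,\eta)$ and a symbol
$\sigma\in S^0_{0,0}$ such that $U=T_{I,\Phi,\sigma}$ is unitary and
\[
\dist(U,\cA)=1 .
\]
The phase satisfies $\|\nabla^2S\|_\infty\le\eps$, $\nabla^2S(z)\to0$ as
$|z|\to\infty$, and
\begin{equation}\label{shubin}
|\partial^\alpha S(z)|\le C_\alpha\,\omega(|z|)\la z\ra^{2-|\alpha|}
\qquad\text{for all }\alpha .
\end{equation}
\end{theorem}

The factor $\omega$ cannot be omitted. Without it, \eqref{shubin} says that $S$
is in the Shubin class, and for small $\eps$ the operator does belong to $\cA$
(Remark \ref{sharp}). So the converse of Theorem \ref{known2} breaks down as
soon as one leaves the Shubin class, by however little.

Theorem \ref{main} rests on a result in symplectic geometry.

\begin{theorem}\label{geo}
For every $\eps>0$ and $n\in\N$ there is a smooth, compactly supported
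Hamiltonian diffeomorphism $\chi$ of $\rdd$ such that
$\|\chi-\Id\|_{C^1}\le\eps$ and $\ell(\chi)\ge n$.
\end{theorem}

This should be compared with the classical fact that a $C^1$-small
symplectomorphism is joined to the identity by a $C^1$-small isotopy
\cite{We,MS}. By Theorem \ref{geo}, no choice of isotopy keeps the $C^2$-norm of
the Hamiltonian under control. For $d=1$, it says that an area-preserving
diffeomorphism can be arbitrarily $C^1$-close to the identity while
$\int_0^1\|\nabla u_t\|_\infty\,dt$ is arbitrarily large for every
incompressible velocity field $u$ which produces it.

Two further results complete the picture.
\begin{itemize}
\item[(i)] \emph{Genericity} (Theorem \ref{generic}). For a residual set of tame
phases $\Phi$, no left-invertible operator in $FIO(\chi_\Phi,s)$, $s>2d$,
belongs to $\cA$.
\item[(ii)] \emph{Operators of types I and II} (Theorem \ref{notI}). For $d=1$,
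the class defined in \cite{CGNR} is in turn not contained in the closed algebra
generated by the FIOs of types I and II.
\end{itemize}

Section 3 contains the core of the argument. Across a thin strip with normal
$\nu$, the derivative of a canonical map can only move along one line, which is
determined by $\nu$. For the two coordinate directions these lines span a
contact structure on $\SL$. We consider the maps whose derivatives lie in a
small solid torus with boundary nowhere tangent to this structure. Suppose that
each of them is reached by an isotopy, and cut the isotopy into short steps.
Where a suitable convex function of the derivative of the first step is almost
maximal, that step is almost affine on the strips in two special directions.
One of these strips leads well inside the torus, and there we can reproduce any
given map of the class. Hence the first step can be discarded. By induction all
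of them can, which is absurd. In Section 4 we pass to operators, and Section 5
is devoted to (ii).

The representation of propagators by oscillatory integrals goes back to
\cite{AF,Fu,KK}, and to \cite{He} for the Shubin class. The closest precedents
we know for Theorem \ref{geo} are Ornstein's non-inequality \cite{Or}, with its
proofs by laminates \cite{CFM,KiKr}, and the theorem of Burago--Kleiner
\cite{BK} and McMullen \cite{Mc} on Jacobians of bi-Lipschitz maps. From
\cite{BK,Mc} we take the idea of zooming in where a quantity is almost extremal.
The use of almost maximal derivatives along lines in many directions comes from
Preiss \cite{Pr} and Dor\'e--Maleva \cite{DM}. Lemma \ref{strip} is a smooth
version of a construction in \cite{MSv}. To our knowledge, the use of the
contact structure and the resulting theorems are new. The proof is by
compactness and gives no rate in Theorem \ref{geo}. It does not settle the
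problem of factoring bi-Lipschitz maps into maps of small distortion, for which
see \cite{FH}.

\medskip
\textbf{Notation.} The Jacobian matrix of a map $h$ is $h'$, and $|\cdot|$ is
the Hilbert--Schmidt norm on matrices. Thus $|B^{-1}|=|B|$ for $B\in\Sp$. The
mean value over a set $E$ is $\av_E$, and $\la z\ra=(1+|z|^2)^{1/2}$. We put
$Q=[0,1]^2$ and $\bQ=[0,1]^{2d}$. Squares and cubes have sides parallel to the
axes, while rectangles and boxes may be rotated. If $W=w+rQ$ or $W=w+r\bQ$, the
\emph{zoom} of $h$ on $W$ is
\[
h_W(z)=r^{-1}\big(h(w+rz)-h(w)\big).
\]
We identify $\R^2$ with the $(x_1,\eta_1)$-plane of $\rdd$. For $F:\R^2\to\R^2$
we write $\widetilde F=F\times\Id:\rdd\to\rdd$.

\section{Preliminaries}

\subsection{Phase functions and Hamiltonian flows}

\begin{definition}
A real function $\Phi\in C^\infty(\rdd)$ is a \emph{tame phase} if
$\partial^\alpha\Phi$ is bounded for every $|\alpha|\ge2$ and
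$\inf|\det\partial^2_{x,\eta}\Phi|>0$. Its canonical transformation is defined
by
\begin{equation}\label{chi}
\chi_\Phi\big(\nabla_\eta\Phi(x,\eta),\eta\big)=\big(x,\nabla_x\Phi(x,\eta)\big).
\end{equation}
\end{definition}

By the global inverse function theorem, $x\mapsto\nabla_\eta\Phi(x,\eta)$ is a
diffeomorphism with Lipschitz inverse, uniformly in $\eta$. The map $\chi_\Phi$
is a symplectic diffeomorphism whose derivatives of positive order are bounded,
see \cite[Section 2]{CGNR}. Its Lipschitz constant depends only on
$\|\nabla^2\Phi\|_\infty$ and $\inf|\det\partial^2_{x,\eta}\Phi|$. If these two
quantities are controlled uniformly along a sequence $\Phi_j$ which converges in
$C^1_{\rm loc}$ to a tame phase $\Phi$, then \eqref{chi} shows that
$\chi_{\Phi_j}\to\chi_\Phi$ locally uniformly.

A \emph{rescaling} of a map $\psi$ is a map $z\mapsto r^{-1}(\psi(a+rz)-b)$,
where $r>0$ and $a,b\in\rdd$. The group $\cH$ contains $\Sp$, and
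$\ell(\psi_1\circ\psi_2)\le\ell(\psi_1)+\ell(\psi_2)$. Translations have length
zero, and replacing $H_t(z)$ by $r^{-2}H_t(rz)$ does not change
$\|\nabla^2H_t\|_\infty$. Therefore the set
\[
\cH_n=\{\psi\in\cH:\ \ell(\psi)<n\}
\]
is invariant under rescalings.

We call a Lipschitz map $h$ \emph{canonical} if $h'\in\Sp$ almost everywhere. A
locally uniform limit of canonical maps with a common Lipschitz constant is
canonical. Indeed, the condition reads
$\sum_idh^i\wedge dh^{d+i}=\sum_idx_i\wedge d\eta_i$, and
$du\wedge dv=d(u\,dv)$ passes to such limits in the sense of distributions.

\begin{lemma}\label{flow}
Let $\psi\in\cH_n$, $k\in\N$ and $M=\sqrt{2d}\,e^n$. There are canonical maps
$\psi^0=\Id,\psi^1,\dots,\psi^k=\psi$ such that, almost everywhere,
$|(\psi^j)'|\le M$ and $|(\psi^j)'-(\psi^{j-1})'|\le Mn/k$.
\end{lemma}

\begin{proof}
Let $\psi_t$ be the flow of a Hamiltonian with $\psi_1=\psi$ and
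$\int_0^1\|\nabla^2H_t\|_\infty\,dt<n$. Divide $[0,1]$ into $k$ intervals
$[t_{j-1},t_j]$ which contribute equally to this integral, and put
$\psi^j=\psi_{t_j}$. If $H$ is smooth in $z$, the estimates follow from
$\partial_t\psi_t'=J\nabla^2H_t(\psi_t)\psi_t'$ and Gronwall's lemma. In general
we mollify $H$ in $z$. The flows then converge locally uniformly, and all the
assertions pass to the limit.
\end{proof}

\subsection{Time-frequency estimates}

The first lemma converts a distance between maps into a distance between
operators.

\begin{lemma}\label{separate}
Let $\chi,\psi_1,\dots,\psi_m$ be bi-Lipschitz homeomorphisms of $\rdd$ with
\begin{equation}\label{far}
\sup_{z\in\rdd}\ \min_{1\le i\le m}|\chi(z)-\psi_i(z)|=\infty .
\end{equation}
Let $s>2d$, $T\in FIO(\chi,s)$ and $T_i\in FIO(\psi_i,s)$. Then, for every
$N\in\N$,
\[
\Big\|T-\sum_{i=1}^mT_i\Big\|\ge
\inf_{\lambda\in N\Lambda}\frac{\|T\pi(\lambda)g\|_2}{\|g\|_2}.
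\]
\end{lemma}

\begin{proof}
We may assume that the infimum is positive. Since the maps are Lipschitz, there
are $\lambda_j\in N\Lambda$ with
$\min_i|\chi(\lambda_j)-\psi_i(\lambda_j)|\to\infty$. Put
$g_j=\pi(\lambda_j)g$. By Parseval's identity and \eqref{decay},
\[
|\la T_ig_j,Tg_j\ra|\le C\sum_{\mu\in\Lambda}
\la\mu-\psi_i(\lambda_j)\ra^{-s}\la\mu-\chi(\lambda_j)\ra^{-s}
\le C'\la\chi(\lambda_j)-\psi_i(\lambda_j)\ra^{-s}\to0 .
\]
Hence $\|T-\sum_iT_i\|\,\|g\|_2\|Tg_j\|_2\ge\|Tg_j\|_2^2-o(1)$, and the claim
follows.
\end{proof}

The second lemma is standard, cf.\ \cite{AF,KK}.

\begin{lemma}\label{unitary}
There are $\eps_1>0$ and $N_1\in\N$, depending only on $d$, with the following
property. If $\Phi=x\eta+S$ is tame and $|\partial^\alpha S|\le\eps_1$ for
$2\le|\alpha|\le N_1$, then $T_{I,\Phi,\sigma}$ is unitary for some
$\sigma\in S^0_{0,0}$.
\end{lemma}

\begin{proof}
Let $T=T_{I,\Phi,1}$. The kernel of $TT^*$ is the oscillatory integral
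\[
\int e^{2\pi i(\Phi(x,\eta)-\Phi(y,\eta))}\,d\eta
=\int e^{2\pi i(x-y)\zeta}a(x,y,\zeta)\,d\zeta ,
\]
where $\zeta=\eta+\int_0^1\nabla_xS(y+t(x-y),\eta)\,dt$ and
$a=\det(\partial\eta/\partial\zeta)$. The derivatives of $a-1$ up to order
$N_1-2$ are $O(\eps_1)$. By the Calder\'on--Vaillancourt theorem \cite{CV},
$\|TT^*-I\|<1$ for suitable $N_1$ and $\eps_1$. Exchanging the roles of $x$ and
$\eta$ gives $\|T^*T-I\|<1$. Thus $T$ is invertible.

For $s>2d$, the class $FIO(\Id,s)$ is an inverse-closed Banach algebra which
contains $T^*T$. By the holomorphic functional calculus it contains
$(T^*T)^{-1/2}$. So the unitary operator $T(T^*T)^{-1/2}$ belongs to
$FIO(\chi_\Phi,\infty)$, and Theorem \ref{known1}(ii) applies.
\end{proof}

\section{Rigidity of Lipschitz Canonical Maps}

For a unit vector $\nu\in\R^2$ let
\[
N_\nu=J\nu\otimes\nu,\qquad\text{that is,}\qquad N_\nu z=(\nu\cdot z)J\nu .
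\]
Then $N_\nu^2=0$, and $I+tN_\nu$ is symplectic for all $t$. We first choose the
set in which the derivatives of our maps will lie.

\begin{lemma}\label{torus}
Every neighbourhood of $I$ in $\SL$ contains a connected open set $K\ni I$ for
which there are a compact set $K'\subset K$ and $\beta\in(0,\pi/4)$ with the
following property. Let $\Gamma_i$, $i=1,2$, be the arc of unit vectors that
make an angle at most $\beta$ with the basis vector $e_i$. For every $A\in K$
there is $i=i(A)$ such that, for every $\nu\in\Gamma_i$ and some
$s=s(A,\nu)\in\R$,
\begin{equation}\label{exit}
A(I+tN_\nu)\in K\ \text{ for all $t$ between $0$ and $s$},\qquad
A(I+sN_\nu)\in K'.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$, and use
$a$, $c$ and $v=b/e$ as coordinates on $\SL$ near $I$. Along the vector field
$AN_{e_1}$ we have $(\dot a,\dot c,\dot v)=(-b,-e,0)$, and along $AN_{e_2}$ we
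have $\dot a=\dot c=0$, $\dot v\ne0$. Hence these two fields span the kernel of
the form $\alpha=da-v\,dc$. In the coordinates $y=a-1-cv/2$ and
$(c,v)=(R\cos\theta,R\sin\theta)$,
\[
\alpha=dy+\tfrac12R^2d\theta .
\]
For a small $R_0>0$ put $\rho=y^2+(R-R_0)^2$ and $r=R_0^2/4$, and consider the
solid torus $K_0=\{\rho<r\}$. On the compact shell $\{r/2\le\rho\le r\}$ we have
$d\rho\ne0$, $d\rho(\partial_\theta)=0$ and $\alpha(\partial_\theta)\ne0$. It
follows that $d\rho$ does not vanish identically on $\ker\alpha$ at any point of
the shell.

By compactness there are $c_0,\beta>0$ such that every $A$ in the shell has an
index $i$ with $|d\rho(A)[AN_\nu]|\ge2c_0$ for all $\nu\in\Gamma_i$. By Taylor's
formula there is $s_0>0$, independent of $A$ and $\nu$, such that
\[
\rho(A+tAN_\nu)\le\rho(A)-c_0|t|
\]
whenever $|t|\le s_0$ and $t$ has the appropriate sign. Thus \eqref{exit} holds
for $K_0$ and $K_0'=\{\rho\le\max(r/2,r-c_0s_0)\}$, with $s=\pm s_0$ in the
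shell and $s=0$ elsewhere. Property \eqref{exit} is invariant under left
translations, so we may take $K=A_0^{-1}K_0$ and $K'=A_0^{-1}K_0'$ for any
$A_0\in K_0$.
\end{proof}

In the next definition and in Lemmas \ref{copy}--\ref{insert}, $K$ may be any
bounded connected open subset of $\SL$ that contains $I$. Let $\cD$ be the group
of smooth area-preserving diffeomorphisms of $\R^2$ that are the identity
outside a compact subset of the interior of $Q$.

\begin{definition}
A \emph{pattern at} $A\in K$ is a map $p\in\cD$ such that $Ap'(z)\in K$ for all
$z$. A \emph{test map} is a pattern at $I$. A map $F$ is a \emph{copy} of $F_0$
on a square $W$ if $F_W=F_0$ on $Q$.
\end{definition}

For $p\in\cD$ and $W=w+rQ$ let $p^W(z)=w+rp((z-w)/r)$. Patterns can be nested.
If $p$ is a pattern at $A$ with $Ap'=A_1$ on a square $W\subset Q$, and $p_1$ is
a pattern at $A_1$, then $p\circ p_1^W$ is a pattern at $A$. We say that it is
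obtained by \emph{placing} $p_1$ in $W$.

\begin{lemma}\label{copy}
Let $L\subset K$ be compact. There is $r_0>0$ such that, for every $A\in L$ and
every test map $F_0$, there is a pattern $p$ at $A$ for which $Ap$ is a copy of
$F_0$ on a square $W\subset Q$ of side at least $r_0$.
\end{lemma}

\begin{proof}
Let $z_0$ be the centre of $Q$. Fix a smooth function $\zeta$, compactly
supported in the interior of $Q$, with $0\le\zeta\le1$ and $\zeta=1$ on the disc
$|z-z_0|\le1/3$. If $B\in\SL$ is close to $I$, then $B=\exp(JP)$ with $P$ small
and symmetric. The time-one map $p$ of the Hamiltonian
$\frac12\zeta(z)\,(z-z_0)\cdot P(z-z_0)$ satisfies $|p'-I|\le C|B-I|$, and
$p'=B$ on a square of side $1/4$.

After enlarging $L$, we may assume that it is connected and contains $I$. By the
preceding paragraph, whenever $A,A_1\in L$ are close enough there is a pattern
$p$ at $A$ with $Ap'=A_1$ on a square of side $1/4$. Every $A\in L$ is joined to
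$I$ by at most $N$ such steps, where $N$ depends only on $L$ and $K$. Nesting
them, we obtain a pattern $p$ at $A$ with $Ap'=I$ on a square of side at least
$4^{-N}$. We place $F_0$ in that square.
\end{proof}

\begin{lemma}\label{strip}
Suppose that $A(I+tN_\nu)\in K$ for all $t$ between $0$ and $s$. Then there is a
pattern $p$ at $A$ such that $p'=I+sN_\nu$ on a rectangle in $Q$ with one side
parallel to $\nu$ and the other of length $1/4$.
\end{lemma}

\begin{proof}
For $s=0$ take $p=\Id$. Let $s>0$, the other case being symmetric. Choose
$s_1>0$ such that $A(I+tN_\nu)\in K$ for $-s_1\le t\le s$. Choose an even
function in $C_c^\infty(\R)$ with integral zero and values in $[-s_1,s]$, equal
to $s$ near $0$. It is the second derivative of some $b\in C_c^\infty(\R)$. With
$z_0$ and $\zeta$ as above, and $\tau>0$ small, put
\[
u(z)=\nu\cdot(z-z_0)/\tau,\qquad H(z)=\tau^2b(u(z))\,\zeta(z).
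\]
The field $X=J\nabla H$ satisfies, uniformly in $z$,
\[
X=\tau b'(u)\zeta\,J\nu+O(\tau^2),\qquad X'=b''(u)\zeta\,N_\nu+O(\tau).
\]
Since $\nu\cdot J\nu=0$, both $u$ and $\zeta$ vary by $O(\tau)$ along a
trajectory of duration one. By the variational equation, the time-one map $p$
therefore satisfies
\[
p'(z)=I+b''(u(z))\zeta(z)N_\nu+O(\tau).
\]
As $b''\zeta$ takes values in $[-s_1,s]$, the map $p$ is a pattern at $A$ for
small $\tau$. On the disc $|z-z_0|\le1/4$ the cutoff plays no role, and
$p(z)=z+\tau b'(u(z))J\nu$. Hence $p'=I+sN_\nu$ on the part of this disc where
$|u|$ is small.
\end{proof}

Patterns can also be inserted in a test map which is not piecewise linear, at
the cost of a small error.

\begin{lemma}\label{insert}
Let $F$ be a test map and $\gamma>0$, and let a pattern $p_A$ at $A$ be given
for every $A\in K$. There are a finite set $E\subset K$ and, for all large $n$,
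test maps $F^{(n)}$ such that $F^{(n)}\to F$ uniformly and the following holds.
For every dyadic square $W\subset Q$ of side $2^{-n}$ there is $A\in E$ with
\begin{equation}\label{approx}
\big|\big((F^{(n)})_W\big)'-Ap_A'\big|\le\gamma\quad\text{on }Q .
\end{equation}
\end{lemma}

\begin{proof}
Every $A\in K$ has an open neighbourhood $\cO_A$ in $\SL$ such that
$A_1p_A'(z)\in K$ and $|(A_1-A)p_A'(z)|\le\gamma$ for all $A_1\in\cO_A$ and all
$z$. Finitely many of these, say those with $A\in E$, cover $F'(Q)$. For large
$n$, every dyadic square $W$ of side $2^{-n}$ satisfies $F'(W)\subset\cO_A$ for
some $A\in E$. Put $F^{(n)}=F\circ p_A^W$ on $W$, and $F^{(n)}=\Id$ outside $Q$.
Since $p_A^W$ maps $W$ onto itself and is the identity near $\partial W$, all
the assertions follow.
\end{proof}

So far all maps were planar. The isotopies, however, live in $\rdd$, and the
next estimate is needed there. We regard $\nu$ as a vector in $\rdd$, and
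$N_\nu$ as a $2d\times2d$ matrix. For a constant $\kappa\ge1$ define
\[
\Psi(G)=G_{11}+\kappa|G-I|^2,\qquad q_G(\nu)=d\Psi(G)[GN_\nu],
\]
where $G_{11}$ is the diagonal entry of $G$ that corresponds to $x_1$.

\begin{lemma}\label{key}
There are $\kappa\ge1$ and $C$, depending only on $d$, with the following
property. Let $\eps_0\le1/(10\kappa)$, and let $h:\bQ\to\rdd$ be canonical, with
$|h'-I|\le\eps_0$ and $\Psi(h')\le c$ almost everywhere. Let $G\in\Sp$ satisfy
$|G-I|\le\eps_0$. If $\bR\subset\bQ$ is a box with one edge parallel to $\nu$
and with edges of length at least $l$ in all the other directions, then
\begin{equation}\label{keyest}
\av_\bR|h'-G|^2\le c-\Psi(G)+|q_G(\nu)|+\frac Cl\,\sup_{z\in\bQ}|h(z)-Gz| .
\end{equation}
\end{lemma}

The thickness of $\bR$ in the direction $\nu$ does not appear in \eqref{keyest}.
This will be essential.

\begin{proof}
Put $D=\av_\bR|h'-G|^2$, $\mu=l^{-1}\sup_\bQ|h(z)-Gz|$, $V=G^{-1}(h'-G)$ and
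$\overline V=\av_\bR V$. Then $|V|\le2|h'-G|\le1$. The constants in the terms
$O(\cdot)$ below depend only on $d$, and not on $\kappa$.

Integration along the edges orthogonal to $\nu$ gives $\overline Ve=O(\mu)$ for
each of their unit directions $e$. Thus
\[
\overline V=a\otimes\nu+O(\mu),\qquad a=\overline V\nu,\quad|a|\le1 .
\]
Since $I+V$ is symplectic, $JV-(JV)^T=-V^TJV$. Averaging this identity, we get
\[
Ja\otimes\nu-\nu\otimes Ja=O(D+\mu).
\]
The norm of the left-hand side is $\sqrt2$ times the norm of the component of
$Ja$ orthogonal to $\nu$. Hence $a=tJ\nu+O(D+\mu)$ with $|t|\le1$, that is,
\[
\overline V=tN_\nu+O(D+\mu).
\]
Now $\Psi$ is quadratic and $|d\Psi(G)|\le1+2\kappa\eps_0\le2$. Therefore
\[
c\ge\av_\bR\Psi(h')=\Psi(G)+d\Psi(G)[G\overline V]+\kappa D
\ge\Psi(G)-|q_G(\nu)|-C_0(D+\mu)+\kappa D ,
\]
where $C_0$ depends only on $d$. We take $\kappa=C_0+1$ and $C=C_0$.
\end{proof}

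Now fix $K$, $K'$ and $\beta$ as in Lemma \ref{torus}, and $\kappa$ as in Lemma
\ref{key}, and put
\[
\eps_0=\frac{\sin2\beta}{20\kappa}.
\]
If $|G-I|\le\eps_0$ and $\nu=(\cos\theta,\sin\theta)$, then
$|q_G(\nu)-\frac12\sin2\theta|\le5\kappa\eps_0=\frac14\sin2\beta$. Consequently
\begin{equation}\label{zero}
q_G\ \text{has a zero on each of the arcs }\Gamma_1,\ \Gamma_2 .
\end{equation}

\begin{definition}
Let $M\ge1$ and $k\ge0$. The set $\cC_k(M)$ of \emph{chains} consists of the
sequences $\mathbf h=(h_0,\dots,h_k)$ of canonical maps $\bQ\to\rdd$ such that
$h_0$ is linear, $h_j(0)=0$, and, almost everywhere,
\[
|h_j'|\le M\quad(0\le j\le k),\qquad
|h_j'-h_{j-1}'|\le\eps_0/M\quad(1\le j\le k).
\]
We say that $\mathbf h$ \emph{ends at} $h_k$.
\end{definition}

The set $\cC_k(M)$ is compact for uniform convergence. The zoom of a chain on a
cube in $\bQ$ is again a chain, with the same $h_0$. The following theorem is
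the main step of the paper.

\begin{theorem}\label{chain}
For all $M$ and $k$ there is a test map $F$ such that no chain in $\cC_k(M)$
ends at $\widetilde F$.
\end{theorem}

\begin{proof}
For $k=0$ any test map other than the identity will do. Let $k\ge1$, and assume
that every $\widetilde F$ is the end of a chain in $\cC_k(M)$. We shall prove
that the same is true with $k-1$ in place of $k$. The theorem then follows by
induction.

For $\mathbf h\in\cC_k(M)$ with $h_0=B$ we have $|B^{-1}h_1'-I|\le\eps_0$.
Define
\[
c(\mathbf h)=\esssup_\bQ\Psi(B^{-1}h_1'),\qquad
c^*=\sup_F\ \inf\{c(\mathbf h):\ \mathbf h\text{ ends at }\widetilde F\},
\]
where $F$ runs over the test maps. By our assumption $c^*$ is finite. Fix a test
map $F_0$ and $\gamma>0$, and let $r_0$ be given by Lemma \ref{copy} for
$L=K'$. We shall use a large integer $m$ and a small $\delta\in(0,1)$, which are
chosen at the end of Step 3.

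\smallskip
\emph{Step 1: the patterns.} Let $A\in K$, and let $\nu_1,\dots,\nu_m$ be equally
spaced in the arc $\Gamma_{i(A)}$. Choose $m$ squares of side $1/m$ in $Q$, with
disjoint interiors. In the $j$-th square we place the pattern of Lemma
\ref{strip} for $\nu_j$ and $s(A,\nu_j)$. This produces a rectangle $R_j$, with
one side parallel to $\nu_j$ and the other of length $1/(4m)$, on which the
derivative, multiplied by $A$, is a constant matrix $A_j\in K'$.

Next we cover at least half of the area of $R_j$ by finitely many disjoint
squares contained in $R_j$. In each of them we place the pattern of Lemma
\ref{copy} for $A_j$ and $F_0$. The result is a pattern $p_A$ at $A$ with the
following property:
\begin{equation}\label{fill}
\begin{gathered}
\text{$Ap_A$ is a copy of $F_0$ on disjoint squares in $R_j$}\\
\text{which cover at least the fraction $r_0^2/2$ of $R_j$.}
\end{gathered}
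\end{equation}
The thickness of $R_j$ may be very small when $A$ is near $\partial K$. Its
length and the fraction in \eqref{fill} do not depend on $A$.

\smallskip
\emph{Step 2: an almost extremal cube.} Choose a test map $F_1$ such that
$c(\mathbf h)>c^*-\delta$ for every chain $\mathbf h$ that ends at
$\widetilde F_1$. Apply Lemma \ref{insert} to $F_1$, $\gamma$ and the patterns
$p_A$. By the definition of $c^*$, each of the resulting maps
$\widetilde{F_1^{(n)}}$ is the end of a chain $\mathbf h^{(n)}$ with
$c(\mathbf h^{(n)})\le c^*+\delta$. Along a subsequence these chains converge to
a chain $\mathbf h^\infty$ that ends at $\widetilde F_1$.

Since $c(\mathbf h^\infty)>c^*-\delta$, Lebesgue's differentiation theorem gives
a dyadic cube $\bW\subset\bQ$ such that
\begin{equation}\label{cube}
\Psi\big(h_0^{-1}\av_\bW h_1'\big)>c^*-\delta
\end{equation}
holds for $\mathbf h^\infty$. The left-hand side is continuous under uniform
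convergence of chains, so \eqref{cube} holds for $\mathbf h^{(n)}$ with some
large $n$. By the convexity of $\Psi$, it also holds for $\mathbf h^{(n)}$ on
one of the dyadic subcubes of $\bW$ of side $2^{-n}$.

Let $\mathbf h$ be the zoom of $\mathbf h^{(n)}$ on this subcube. Put $B=h_0$,
$h=B^{-1}h_1$ and $\overline G=\av_\bQ h'$. Then
\begin{equation}\label{extremal}
\Psi(h')\le c^*+\delta\ \text{ a.e.},\qquad\Psi(\overline G)>c^*-\delta .
\end{equation}
Moreover, by \eqref{approx}, $h_k=\widetilde F$ for a planar map $F$ with
$|F'-Ap_A'|\le\gamma$ on $Q$, for some $A\in K$.

\smallskip
\emph{Step 3: the first map is almost affine on a strip.} We have
$\av_\bQ\Psi(h')=\Psi(\overline G)+\kappa\av_\bQ|h'-\overline G|^2$. So
\eqref{extremal} implies $\av_\bQ|h'-\overline G|^2\le2\delta$. Hence $h'$ has a
value $G\in\Sp$ with $|G-I|\le\eps_0$ and $|G-\overline G|^2\le2\delta$. It
follows that
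\[
c^*+\delta-\Psi(G)\le5\sqrt\delta,\qquad\av_\bQ|h'-G|^2\le8\delta .
\]
As $|h'-G|\le1$ and $h(0)=0$, Morrey's inequality with exponent $4d$ yields
\[
\sup_{z\in\bQ}|h(z)-Gz|\le C\delta^{1/(4d)}.
\]
By \eqref{zero}, one of the directions $\nu_j$ used in $p_A$ satisfies
$|q_G(\nu_j)|\le C/m$. We apply Lemma \ref{key} to the box
$\bR=R_j\times[0,1]^{2d-2}$ and obtain
\[
\av_\bR|h'-G|^2\le C\big(\sqrt\delta+m^{-1}+m\,\delta^{1/(4d)}\big),
\]
with $C$ depending only on $d$. We choose first $m$ and then $\delta$ so that
the right-hand side is at most $2^{1-2d}r_0^2\gamma$. This choice depends only
on $d$, $r_0$ and $\gamma$.

\smallskip
\emph{Step 4: conclusion.} For each square $W$ in \eqref{fill}, at least the
fraction $2^{2-2d}$ of $W\times[0,1]^{2d-2}$ is covered by non-overlapping cubes
of the form $W\times W'$. Altogether these cubes cover at least the fraction
$2^{1-2d}r_0^2$ of $\bR$. On one of them, the mean of $|h'-G|^2$ is therefore at
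most $\gamma$. Zooming in on this cube, we obtain a chain
$\mathbf h^\gamma\in\cC_k(M)$ with
\[
\av_\bQ|(h_1^\gamma)'-BG|^2\le M^2\gamma,\qquad
|(h_k^\gamma)'-\widetilde F_0'|\le\gamma .
\]
Let $\gamma\to0$, and pass to a subsequence along which both the chains and the
bounded matrices $BG$ converge. The limit is a chain which ends at
$\widetilde F_0$ and whose map $h_1$ is linear. Omitting $h_0$, we get a chain
in $\cC_{k-1}(M)$ that ends at $\widetilde F_0$. Since $F_0$ was arbitrary, the
proof is complete.
\end{proof}

\begin{cor}\label{one}
For every $n$ there is a test map $F$ such that
\[
\inf_{\psi\in\cH_n}\ \max_\bQ|\widetilde F-\psi|>0 .
\]
\end{cor}

\begin{proof}
Let $M=\sqrt{2d}\,e^n$ and $k\ge nM^2/\eps_0$, and take $F$ from Theorem
\ref{chain}. By Lemma \ref{flow}, for every $\psi\in\cH_n$ the map
$\psi-\psi(0)$ is the end of a chain in $\cC_k(M)$. The ends of these chains
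form a compact set which does not contain $\widetilde F$. Since
$\widetilde F(0)=0$, the claim follows.
\end{proof}

To deal with sums of operators, we must keep away from several maps at the same
point. In the next lemma $K$ is again any bounded connected open subset of $\SL$
that contains $I$.

\begin{lemma}\label{several}
Let $\cM$ be a family of maps $\rdd\to\rdd$ which have a common Lipschitz
constant, and which is invariant under rescalings. Suppose that
$\inf_{\psi\in\cM}\max_\bQ|\widetilde F_1-\psi|=\gamma_1>0$ for some test map
$F_1$. Then for every $m$ there are a test map $F_m$ and $\gamma_m>0$ such that
\[
\max_{z\in\bQ}\ \min_{1\le i\le m}|\widetilde F_m(z)-\psi_i(z)|\ge\gamma_m
\qquad\text{for all }\psi_1,\dots,\psi_m\in\cM .
\]
\end{lemma}

\begin{proof}
Suppose that $F_m$ and $\gamma_m$ have been found. For $A\in K$, let $p_A$ be a
pattern at $A$ such that $Ap_A$ is a copy of $F_m$ on some square (Lemma
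\ref{copy}). Apply Lemma \ref{insert} to $F_1$ with $\gamma=\gamma_m/4$, and put
$F_{m+1}=F_1^{(n)}$ for a large $n$. Since $E$ is finite, there is $r>0$ such
that every dyadic cube of side $2^{-n}$ in $\bQ$ contains a cube $\bW$, of side
at least $r$, with
\begin{equation}\label{nearcopy}
\max_\bQ|(\widetilde F_{m+1})_\bW-\widetilde F_m|\le\gamma_m/2 .
\end{equation}

Let $\psi_1,\dots,\psi_{m+1}\in\cM$. At some point of $\bQ$ we have
$|\widetilde F_1-\psi_{m+1}|\ge\gamma_1$. If $n$ is large enough, independently
of the $\psi_i$, then $|\widetilde F_{m+1}-\psi_{m+1}|\ge\gamma_1/2$ on a whole
dyadic cube of side $2^{-n}$. Let $\bW=w+r'\bQ$ be a cube inside it as in
\eqref{nearcopy}. We apply the induction hypothesis to the rescalings
\[
z\mapsto\big(\psi_i(w+r'z)-\widetilde F_{m+1}(w)\big)/r',\qquad1\le i\le m .
\]
This gives a point of $\bW$ where $|\widetilde F_{m+1}-\psi_i|\ge r\gamma_m/2$
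for all $i\le m$. So we can take $\gamma_{m+1}=\frac12\min(\gamma_1,r\gamma_m)$.
\end{proof}

\section{FIOs of Type I}

We now translate the results of Section 3 into statements about phases and
operators.

\begin{proposition}\label{block}
For every sufficiently small $\eps>0$ and every $n\in\N$ there are $\gamma>0$
and a real function $S\in C_c^\infty(\rdd)$, supported in $[-1,2]^{2d}$ and with
$\|S\|_{C^2}\le\eps$, such that the canonical transformation $\chi$ of the phase
$x\eta+S$ satisfies
\begin{equation}\label{blockest}
\max_{z\in\bQ}\ \min_{1\le i\le n}|\chi(z)-\psi_i(z)|\ge\gamma
\qquad\text{for all }\psi_1,\dots,\psi_n\in\cH_n .
\end{equation}
Moreover, $(y,\eta)\in\bQ$ and $\chi(y,\eta)=(x,\xi)$ imply $(x,\eta)\in\bQ$.
\end{proposition}

\begin{proof}
Choose $K$ in Lemma \ref{torus} inside the ball $|A-I|<\eps'$, with $\eps'$
small. By Corollary \ref{one} and Lemma \ref{several} with $\cM=\cH_n$, there is
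a test map $F$ such that \eqref{blockest} holds for $\widetilde F$.

Write $F(y_1,\eta_1)=(x_1,\xi_1)$. The map $(y_1,\eta_1)\mapsto(x_1,\eta_1)$ is
$C^1$-close to the identity, and equal to it outside $Q$. So it is a
diffeomorphism which preserves $Q$. In the coordinates $(x_1,\eta_1)$, the form
\[
(\xi_1-\eta_1)\,dx_1+(y_1-x_1)\,d\eta_1
\]
is closed, because $F$ preserves area, and it is supported in $Q$. It is thus
the differential of a smooth function $S_0$ supported in $Q$. We have
$\|S_0\|_{C^2}\le C\eps'$, and the phase $x_1\eta_1+S_0$ generates $F$.

Let $z'$ denote the remaining $2d-2$ variables. Fix a smooth function
$\zeta(z')$, supported in $[-1,2]^{2d-2}$ and equal to $1$ near $[0,1]^{2d-2}$,
and put $S=S_0(x_1,\eta_1)\zeta(z')$. Then $\|S\|_{C^2}\le\eps$ if $\eps'$ is
small enough. By \eqref{chi}, $\chi=\widetilde F$ on $\bQ$, and the last
assertion holds too.
\end{proof}

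\begin{proof}[Proof of Theorem \ref{geo}]
The map $\chi$ of Proposition \ref{block} is compactly supported, and
$\|\chi-\Id\|_{C^1}\le C\eps$. The phases $x\eta+tS$, $0\le t\le1$, generate a
smooth isotopy from $\Id$ to $\chi$. By the Hamilton--Jacobi equation, this
isotopy is the flow of the compactly supported Hamiltonian
\begin{equation}\label{HJ}
H_t(x,\xi)=-S\big(x,\eta_t(x,\xi)\big),
\end{equation}
where $\eta_t(x,\xi)$ is the solution $\eta$ of $\xi=\eta+t\nabla_xS(x,\eta)$.
Finally, \eqref{blockest} shows that $\chi\notin\cH_n$.
\end{proof}

\begin{definition}
A bi-Lipschitz homeomorphism $\chi$ of $\rdd$ is \emph{inaccessible} if
\eqref{far} holds for every finite family $\psi_1,\dots,\psi_m\in\cH$.
\end{definition}

If $\chi$ is inaccessible and $s>2d$, then Lemma \ref{separate} gives
\begin{equation}\label{distance}
\dist(T,\cA)\ge\inf_{\|f\|_2=1}\|Tf\|_2\qquad\text{for all }T\in FIO(\chi,s).
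\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eps$ is small, and in particular that $\eps\le\eps_1$, with
$\eps_1$ and $N_1$ as in Lemma \ref{unitary}. Let $S_n$, $\gamma_n$ and $\chi_n$
be given by Proposition \ref{block} for $\eps/n$ and $n$. Choose $R_n\ge1$ so
large that $R_{n+1}\ge3R_n$, $R_n\gamma_n\ge n$, and
\[
R_n^{2-|\alpha|}\|\partial^\alpha S_n\|_\infty\le\eps_1\quad
(3\le|\alpha|\le N_1+n),\qquad
\|\partial^\alpha S_n\|_\infty\le\omega(R_n)\quad(|\alpha|\le n).
\]
With $v=(3,0,\dots,0)$, put
\[
S(z)=\sum_{n\ge1}R_n^2\,S_n(z/R_n-v).
\]
The terms have disjoint supports, and $2R_n\le|z|\le CR_n$ on the support of the
$n$-th term. For each $\alpha$, the bounds above apply to all but finitely many
$n$. Hence $\Phi=x\eta+S$ is tame and satisfies all the estimates in the
theorem. It also satisfies the hypothesis of Lemma \ref{unitary}, so that
$U=T_{I,\Phi,\sigma}$ is unitary for some $\sigma\in S^0_{0,0}$.

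By \eqref{chi} and the last assertion of Proposition \ref{block},
\[
\chi_\Phi\big(R_n(v+z)\big)=R_n\big(v+\chi_n(z)\big),\qquad z\in\bQ .
\]
Let $\psi_1,\dots,\psi_m\in\cH$. For all large $n\ge m$, these maps belong to
$\cH_n$, and so do their rescalings $z\mapsto R_n^{-1}\psi_i(R_n(v+z))-v$. By
\eqref{blockest}, there is a point of $R_n(v+\bQ)$ at which
$\min_i|\chi_\Phi-\psi_i|\ge R_n\gamma_n\ge n$. Thus $\chi_\Phi$ is
inaccessible, and \eqref{distance} gives $\dist(U,\cA)\ge1$. Equality holds
because $0\in\cA$.
\end{proof}

\begin{remark}\label{sharp}
Let $x\eta+S$ be any tame phase for which $\|\nabla^2S\|_\infty$ is small.
Differentiating \eqref{HJ} twice, we find
\[
|\nabla^2H_t(x,\xi)|\le
C\big(|\nabla^2S|+|\nabla S|\,|\nabla^3S|\big)\big(x,\eta_t(x,\xi)\big).
\]
If \eqref{shubin} holds with $\omega=1$, the right-hand side is bounded. Then
$\chi_\Phi\in\cH$, and every operator \eqref{typeI} with $\sigma\in S^s_w$,
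$s>2d$, belongs to $\cA$. For a general tame phase, the product
$|\nabla S|\,|\nabla^3S|$ is unbounded. Theorem \ref{main} shows that this
defect cannot always be removed by choosing another isotopy.
\end{remark}

We next show that inaccessibility is the typical case. Adding an affine function
to a phase only composes $\chi_\Phi$ with translations, so we consider phases
modulo affine functions. The tame phases then form an open subset $\mathcal P$
of a Fr\'echet space, with seminorms $\|\partial^\alpha\Phi\|_\infty$,
$|\alpha|\ge2$.

\begin{theorem}\label{generic}
The phases $\Phi$ for which $\chi_\Phi$ is inaccessible form a residual subset
of $\mathcal P$. For such phases, no left-invertible operator in
$FIO(\chi_\Phi,s)$, $s>2d$, belongs to $\cA$.
\end{theorem}

\begin{proof}
The second assertion is \eqref{distance}. Let $\cO_n$ be the set of the phases
$\Phi\in\mathcal P$ for which there is a compact set $E\subset\rdd$ with
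\[
\inf_{\psi_1,\dots,\psi_n\in\cH_n}\ \max_E\ \min_i|\chi_\Phi-\psi_i|>n .
\]
This condition is not affected by adding an affine function to $\Phi$. If we
normalize the phases to vanish at $0$ together with their gradients, then
$\chi_\Phi$ depends continuously on $\Phi$ for locally uniform convergence. So
$\cO_n$ is open. Every phase in $\bigcap_n\cO_n$ has an inaccessible canonical
transformation. It remains to prove that $\cO_n$ is dense.

Let $\Phi\in\mathcal P$, and put
\[
\Phi^{w,R}(z)=R^{-2}\big(\Phi(w+Rz)-\Phi(w)-R\,\nabla\Phi(w)\cdot z\big).
\]
Along a sequence $R\to\infty$, the functions $\Phi^{0,R}$ converge in
$C^1_{\rm loc}$ to a function with Lipschitz gradient. We blow up this limit at
a point where its gradient is differentiable, and use a diagonal argument. This
gives points $w_j$ and radii $R_j\to\infty$ such that $\Phi^{w_j,R_j}$ converges
in $C^1_{\rm loc}$ to a quadratic form
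\[
\Phi_0(x,\eta)=\tfrac12x\cdot P_1x+x\cdot L\eta+\tfrac12\eta\cdot P_2\eta .
\]
The matrix $L$ is invertible, because the maps
$x\mapsto\nabla_\eta\Phi^{w_j,R_j}(x,\eta)$ have uniformly Lipschitz inverses.
Consider the linear symplectic maps
\[
B_1(x,\xi)=(x,\xi+P_1x),\qquad
B_2(y,\eta)=\big((L^T)^{-1}(y-P_2\eta),L\eta\big).
\]
Let $S$ and $\chi$ be given by Proposition \ref{block} for a small $\eps$ and an
integer $n'>n+\ell(B_1^{-1})+\ell(B_2^{-1})$. Put $S_L(x,\eta)=S(x,L\eta)$. By
\eqref{chi}, the phase $\Phi_0+S_L$ generates $B_1\circ\chi\circ B_2$. If
$\psi\in\cH_n$, then $B_1^{-1}\circ\psi\circ B_2^{-1}\in\cH_{n'}$. Hence there
is $\gamma'>0$ such that
\[
\max_{B_2^{-1}\bQ}\ \min_i|B_1\circ\chi\circ B_2-\psi_i|\ge\gamma'
\qquad\text{for all }\psi_1,\dots,\psi_n\in\cH_n .
\]

Now let $\Phi_j(z)=\Phi(z)+R_j^2S_L((z-w_j)/R_j)$. If $\eps$ is small and $j$ is
large, then $\Phi_j$ lies in any prescribed neighbourhood of $\Phi$. The
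canonical transformation of $\Phi^{w_j,R_j}+S_L$ is a rescaling of
$\chi_{\Phi_j}$ with factor $R_j$, and it converges locally uniformly to
$B_1\circ\chi\circ B_2$. For large $j$ it therefore satisfies the last
inequality with $\gamma'/2$ in place of $\gamma'$. So $\Phi_j\in\cO_n$ as soon
as $R_j\gamma'/2>n$.
\end{proof}

\section{The Algebra Generated by FIOs of Types I and II}

The class in \cite{CGNR} is the union of the sets $FIO(\chi,s)$ over all
symplectic diffeomorphisms $\chi$ whose derivatives of positive order are
bounded. It was introduced in order to contain the FIOs of types I and II and to
be closed under products and inverses. We show, for $d=1$, that it is strictly
larger than what these operators generate. The obstruction is the classical one
of the logarithmic spiral, cf.\ \cite{FH}. Lemma \ref{several} makes it stable
under sums and limits.

Let $\cA_I$ be the closed subalgebra of $\mathcal L(L^2(\R))$ generated by the
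FIOs of types I and II with tame phases and symbols in $S^s_w$, $s>2$.

\begin{theorem}\label{notI}
There are a symplectic diffeomorphism $\chi$ of $\R^2$, with bounded derivatives
of all positive orders, and an operator $T\in FIO(\chi,\infty)$ such that
$T\notin\cA_I$.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. If $\psi$ is an orientation-preserving
homeomorphism, the quotient $(\psi(w)-\psi(z))/(w-z)$ has a continuous argument
on the set $\{z\ne w\}$. This argument is symmetric in $z$ and $w$. Let
$\tw(\psi)\in[0,\infty]$ be its oscillation. The quantity $\tw$ is subadditive
under composition, and it is invariant under inversion and under rescalings.

We claim that $\tw(\chi_\Phi)\le3\pi$ for every tame phase. After composing with
$-\Id$ if necessary, $\psi=\chi_\Phi$ maps each horizontal line onto a graph
over the horizontal axis, traversed from left to right. It maps the half-plane
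above the line onto the region above the graph. Hence, on the connected set of
pairs with $\arg(w-z)\in[0,\pi]$, the vector $\psi(w)-\psi(z)$ never points
vertically downwards. Its argument therefore stays in an interval of length
$2\pi$. The claim follows by symmetry.

Let $\cM_n$ be the family of the orientation-preserving, $n$-Lipschitz
homeomorphisms $\psi$ with $\tw(\psi)\le n$. By the claim and Theorem
\ref{known1}, a dense subalgebra of $\cA_I$ consists of finite sums
$\sum_iT_i$, where $T_i\in FIO(\psi_i,s)$ for some $s>2$, and the $\psi_i$ are
bi-Lipschitz maps in $\bigcup_n\cM_n$.

Take $K=\{A\in\SL:|A|<2\}$, and let $z_0$ be the centre of $Q$. Choose a smooth
function $\vartheta$ with $|r\vartheta'(r)|\le1$, equal to $n+3$ near $r=0$ and
to $0$ for $r\ge1/3$. Then
\[
F(z)=z_0+e^{i\vartheta(|z-z_0|)}(z-z_0)
\]
is a test map. Let $w$ move along a radius, from a fixed point close to $z_0$ to
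the circle $|w-z_0|=1/3$. If $\psi$ is close enough to $F$ on $Q$, the argument
of $(\psi(w)-\psi(z_0))/(w-z_0)$ changes by more than $n$. So $F$ has positive
distance from $\cM_n$ on $Q$. Lemma \ref{several} now provides a test map $F_n$
and $\gamma_n>0$ such that $\max_Q\min_i|F_n-\psi_i|\ge\gamma_n$ for all
$\psi_1,\dots,\psi_n\in\cM_n$.

Choose disjoint squares $W_n$, tending to infinity, with sides $R_n$ so large
that $R_n\gamma_n\ge n$ and
$R_n^{1-|\alpha|}\|\partial^\alpha F_n\|_\infty\le1$ for $2\le|\alpha|\le n$.
Let $\chi=F_n^{W_n}$ on $W_n$, and $\chi=\Id$ elsewhere. Then $\chi$ is
symplectic, its derivatives of positive order are bounded, and \eqref{far} holds
for every finite family in $\bigcup_n\cM_n$.

Finally, for a large integer $N$ put
\[
Tf=\sum_{\nu\in N\Lambda}\la f,\pi(\nu)g\ra\,\pi(\chi(\nu))g .
\]
For every $s>2$, the entries of the Gabor matrix of $T$ are bounded by
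\[
C\sum_{\nu\in N\Lambda}\la\lambda-\nu\ra^{-s}\la\mu-\chi(\nu)\ra^{-s}
\le C'\la\mu-\chi(\lambda)\ra^{-s},
\]
so that $T\in FIO(\chi,\infty)$. If $N$ is large enough, then for all
$\lambda\in N\Lambda$
\[
\frac{\|T\pi(\lambda)g\|_2}{\|g\|_2}\ge
\|g\|_2^2-\sum_{0\ne\nu\in N\Lambda}|\la\pi(\nu)g,g\ra|\ge\tfrac12\|g\|_2^2 .
\]
By Lemma \ref{separate}, $\dist(T,\cA_I)\ge\frac12\|g\|_2^2>0$.
\end{proof}

The two obstructions are of a different nature. The one in Theorem \ref{notI} is
topological and requires the derivative of $\chi$ to wind without bound. The one
in Theorem \ref{main} already occurs when the derivative stays in an arbitrarily
small neighbourhood of the identity. We do not know whether, for $d=1$, the
condition $\tw(\chi)<\infty$ is sufficient for $FIO(\chi,\infty)\subset\cA_I$.

\end{document}
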